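\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[Independences over a C$^*$-algebra]{The Classification of Independences over a C$^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{claim}{}[section]
\newtheorem{thm}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{prop}[claim]{Proposition}
\newtheorem{cor}[claim]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[claim]{Definition}
\newtheorem{remark}[claim]{Remark}

\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gU}{\mathfrak{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Let $\gB$ be a unital C$^*$-algebra without finite-dimensional direct summands. The paper classifies all notions of independence over $\gB$ in which the joint distribution is positive and depends continuously on the marginal ones. Neither associativity nor the existence of a moment formula is assumed. These notions correspond bijectively to trees of Hilbert modules with partial isometries along the edges. The applications are a characterization of the free product with amalgamation, valid exactly for this class of algebras, the general form of the Central Limit Theorem, and the non-existence of continuous $q$-Fock bimodules over algebras without minimal projections.
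\end{abstract}

\maketitle

\section{Introduction}

A notion of independence in non-commutative probability is a rule that produces joint distributions out of marginal ones. For scalar-valued states, R. Speicher \cite{Sp1}, A. Ben Ghorbal and M. Sch\"urmann \cite{BGS} and N. Muraki \cite{Mu} showed that the natural associative rules are the tensor, free, Boolean, monotone and anti-monotone ones. Over a C$^*$-algebra $\gB$, freeness was developed in \cite{V1} and \cite{Sp2}, and monotonic independence by M. Skeide \cite{Sk} and M. Popa \cite{Po}. The last paper also constructs the monotone product of bimodules and proves the positivity of the conditionally free product over $\gB$.

Which notions of independence exist over a given $\gB$? Skeide \cite{Sk} observed that tensor independence has no counterpart over a general $\gB$, and deduced from the scalar theorem the list of associative rules available for all $\gB$ at once. That argument passes through $\gB=\C$, so it does not apply to a fixed algebra. Without associativity there are many more rules. D. Jekel and W. Liu (\cite{Li}, \cite{JL}) obtained one from each rooted subtree of a regular tree; for scalar-valued families see \cite{An}, \cite{GJ}. To our knowledge, no classification was known.

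The present paper answers the question for every unital $\gB$ without finite-dimensional direct summands. This covers the infinite-dimensional simple algebras, the infinite-dimensional factors, and $C(X)$ for $X$ without isolated points. The only axioms are positivity and continuity in distribution. There may be any number of algebras, each with finitely many expectations, so conditionally free products are included. We show that every such rule comes from a product bimodule built on a tree of Hilbert modules, and that the tree is unique. In particular, the free product is the only rule that identifies the units. The last statement is false for every other $\gB$, so the hypothesis is sharp. It can be compared with the characterization of classical product measures by naturality in \cite{BF}.

A second motivation is the remark in \cite{Po} that the full, monotone and weakly monotone Fock spaces have bimodule versions, whereas none is available for the $q$-Fock spaces of \cite{BS}. The naive flip is known to be ill-defined on bimodules, and \cite{KW} therefore takes a twist as an additional datum. We show that, over an algebra without minimal projections, no construction that is continuous in the covariances can exist.

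There are five further sections. Section 2 contains the axioms. Section 3 introduces Hilbert trees and builds an independence from each of them. Section 4 shows that the non-crossing moments of an arbitrary independence are governed by scalar functions on the spectrum of the center of $\gB$. The main tool there is the excision of pure states \cite{AAP}. Section 5 proves that crossing moments vanish, and deduces the classification (Theorem \ref{main}) and the characterization of freeness (Theorem \ref{free}). Section 6 deals with the Central Limit Theorem and with $q$-Fock bimodules.

\section{Preliminaries}

Throughout, $\gB$ is a unital C$^*$-algebra with center $Z=C(X)$. A \emph{bimodule} is a right Hilbert $\gB$-module $H$ with a unital $*$-homomorphism from $\gB$ into the algebra $\cL(H)$ of adjointable operators (see \cite{La}). Representations of $\gB$ are unital. The GNS space and vector of a state $\omega$ are $L_\omega$ and $\xi_\omega$. We will use the following known facts.

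\begin{prop}\label{facts}\mbox{}
\begin{enumerate}
\item[(i)] Let $\omega$ be a pure state with left kernel $N$, support $p\in\gB^{**}$ and central support $z$. Then $\ker\omega=N+N^*$, $z\gB^{**}\cong B(L_\omega)$, and $z=\sum_i u_ipu_i^*$ strongly, for some $u_i\in\gB$.
\item[(ii)] For such $\omega$ there are positive contractions $g_i\in\gB$ decreasing to $p$, with $\|g_ibg_i-\omega(b)g_i^2\|\to0$ for all $b\in\gB$.
\item[(iii)] Every weak$^*$ continuous affine function on the state space is the evaluation at an element of $\gB$.
\item[(iv)] A unital C$^*$-algebra whose bidual is a type I factor is finite-dimensional.
\end{enumerate}
\end{prop}

Part (ii) is the excision theorem of \cite{AAP}; one takes for $1-g_i$ an approximate unit of $N\cap N^*$. For the rest see \cite{Pe}. In (i), Kadison's transitivity theorem gives $u_i$ such that $(u_i\xi_\omega)$ is an orthonormal basis. In (iv), the algebra has only one irreducible representation, so it is simple, and it contains the compact operators by the Glimm--Sakai theorem.

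Fix a set $I$ and disjoint finite non-empty sets $\Lambda_j$, $j\in I$. The elements of $\Lambda=\bigcup_j\Lambda_j$ are called \emph{labels}. A \emph{family} consists of unital C$^*$-algebras $\gA_j$ containing $\gB$ unitally, and of positive conditional expectations $\Phi_\alpha:\gA_j\lra\gB$, $\alpha\in\Lambda_j$. The basic case is $\Lambda_j=\{j\}$. To a family we attach the algebraic free product
\[
\gU=\gB\oplus\bigoplus_{n\geq1}\ \bigoplus_{j_1\neq j_2\neq\dots\neq j_n}\gA_{j_1}\ot_\gB\dots\ot_\gB\gA_{j_n}.
\]
The units of the $\gA_j$ are not identified with $1\in\gB$, as is necessary for the Boolean and monotone products.

The \emph{moments} of a tuple in $\gA_j$ are the elements $\Phi_\alpha(y_1b_1y_2\cdots b_{m-1}y_m)$, where $\alpha\in\Lambda_j$, $b_i\in\gB$, and each $y_i$ is an entry of the tuple or the adjoint of one.

\begin{defn}\label{indep}
An \emph{independence over $\gB$} assigns to each family a positive conditional expectation $\Phi:\gU\lra\gB$, subject to the following condition.
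\begin{enumerate}
\item[(C)] Let $a_k\in\gA_{j_k}$, $1\leq k\leq n$, and let $a_k^{(i)}\in\gA^{(i)}_{j_k}$ be bounded nets taken from a net of families. If, for each $j$, every moment of $(a_k^{(i)})_{j_k=j}$ converges in norm to the same moment of $(a_k)_{j_k=j}$, then
$\Phi^{(i)}(a_1^{(i)}\cdots a_n^{(i)})\to\Phi(a_1\cdots a_n)$ in norm.
\end{enumerate}
\end{defn}

Applied to constant nets, (C) says that mixed moments depend only on marginal moments. Any rule given by universal polynomials in nested marginal moments satisfies (C). Since $\gB$ and $\C1+\gA_j$ are C$^*$-algebras inside $\gU$, their elements act with at most their own norm in the GNS representation of any state on $\gU$.

\section{Hilbert trees and product bimodules}

The construction below extends the product bimodules of \cite{V1}, \cite{Po} and \cite{JL} by placing a multiplicity module at each vertex.

Let $W$ be the set of all finite strings $w=\alpha_n\cdots\alpha_1$ of labels, including $\emptyset$. Put $Z_n=Z^{\ot(n+1)}=C(X^{n+1})$, with variables $(x_n,\dots,x_0)$. If $K$ is a Hilbert $Z_n$-module, then $Z\ot K=C(X,K)$ is a Hilbert $Z_{n+1}$-module.

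\begin{defn}\label{tree}
A \emph{Hilbert tree} consists of a Hilbert $Z_{|w|}$-module $K_w$ for each $w\in W$, a vector $\Omega\in K_\emptyset$ with $\ip{\Omega,\Omega}=1$, projections $e_\alpha$ on each $K_w$, and adjointable maps $v_\alpha:Z\ot K_w\lra K_{\alpha w}$, such that:
\begin{enumerate}
\item[(a)] $v_\alpha^*v_\alpha=1\ot e_\alpha$;
\item[(b)] for each $j$, the projections $e_\alpha$, $r_\alpha$ ($\alpha\in\Lambda_j$) are mutually orthogonal on every $K_w$. Here $r_\alpha=v_\alpha v_\alpha^*$ if $w$ begins with $\alpha$, and $r_\alpha=0$ otherwise.
\end{enumerate}
The \emph{basic vectors} are those obtained from $\Omega$ by repeating the operations
\[
\kappa\mapsto e_\alpha\kappa,\qquad \kappa\mapsto v_\alpha(1\ot\kappa),\qquad \kappa\mapsto(v_\alpha^*\kappa)(x)\quad(x\in X).
\]
The tree is \emph{minimal} if they generate every $K_w$ as a Hilbert module.
\end{defn}

If $Z=\C$, this is just a tree of Hilbert spaces with partial isometries along the edges. In general $K_w$ has a Hilbert space fibre $K_w(x_n,\dots,x_0)$ over each point, and $v_\alpha$ induces maps
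\[
v_{\alpha,x}:K_w(x_n,\dots,x_0)\lra K_{\alpha w}(x,x_n,\dots,x_0).
\]
We regard $e_\alpha$ and $v_{\alpha,x}$ as operators on the direct sum of all fibres.

A \emph{pattern} is a word $M$ in the symbols $e_\alpha,v_\alpha^*,v_\alpha$ in which $v_\alpha^*$ and $v_\alpha$ are correctly matched as left and right brackets of type $\alpha$. If $M$ has $r$ pairs of brackets, let $M(x_1,\dots,x_r)$ be the word in which the $i$-th pair receives the subscript $x_i$. The \emph{coefficients} of the tree are the functions
\begin{equation}\label{coef}
(x_0,\dots,x_r)\mapsto\ip{\Omega(x_0),M(x_1,\dots,x_r)\Omega(x_0)}.
\end{equation}
The inner product of two basic vectors is, at every point, a value of a coefficient. Hence two minimal trees with the same coefficients are isomorphic, through the unitaries that match corresponding basic vectors.

Consider now a Hilbert tree and a family. The GNS bimodule of $\Phi_\alpha$ splits as $\gB\oplus H_\alpha$. We write $a^\alpha\in H_\alpha$ for the class of $a-\Phi_\alpha(a)$. Put $H_\emptyset=\gB$ and $H_w=H_{\alpha_n}\ot_\gB\dots\ot_\gB H_{\alpha_1}$. The algebra $Z_n$ acts on $H_w$ by
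\[
(z_n\ot\dots\ot z_0)(h_n\ot\dots\ot h_1)=z_nh_n\ot\dots\ot z_1h_1z_0,
\]
and this action commutes with that of $\gB$. The \emph{product bimodule} is
\[
\cE=\bigoplus_{w\in W}\cE_w,\qquad \cE_w=K_w\ot_{Z_{|w|}}H_w.
\]
The unit vector $\Omega\ot1$, again denoted by $\Omega$, commutes with $\gB$.

The map $h\ot\kappa\ot\eta\mapsto(1\ot\kappa)\ot(h\ot\eta)$ is a unitary from $H_\alpha\ot_\gB\cE_w$ onto $(Z\ot K_w)\ot_{Z_{|w|+1}}H_{\alpha w}$. Composing it with $v_\alpha\ot1$ and summing over $w$, we get an adjointable bimodule map
\[
C_\alpha:H_\alpha\ot_\gB\cE\lra\cE,\qquad C_\alpha^*C_\alpha=1\ot e_\alpha,\quad C_\alpha C_\alpha^*=r_\alpha.
\]
Define $V_\alpha:(\gB\oplus H_\alpha)\ot_\gB\cE\lra\cE$ by $V_\alpha((b\oplus h)\ot\zeta)=be_\alpha\zeta+C_\alpha(h\ot\zeta)$. By \ref{tree}(b), $V_\alpha^*V_\beta=\delta_{\alpha\beta}(1\ot e_\alpha)$ for $\alpha,\beta\in\Lambda_j$. Therefore
\[
\lambda_j(a)=\sum_{\alpha\in\Lambda_j}V_\alpha(a\ot1)V_\alpha^*
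\]
is a $\gB$-bimodular $*$-homomorphism $\gA_j\lra\cL(\cE)$. Together, the $\lambda_j$ give a representation $\lambda$ of $\gU$.

\begin{thm}\label{construct}
For any unital $\gB$ and any Hilbert tree, $\Phi=\ip{\Omega,\lambda(\cdot)\Omega}$ is an independence over $\gB$.
\end{thm}

\begin{proof}
Only (C) needs a proof. Fix $j_1,\dots,j_n$ and a bound for the norms of $a_1,\dots,a_n$. By an \emph{expression} we mean an element of $\gB$ or of some $\gA_j$ that is obtained from the $a_k$ and from fixed elements of $\gB$ through sums, products and the maps $\Phi_\alpha$, by a recipe independent of the family. Under the hypothesis of (C), every $\gB$-valued expression converges in norm. This follows by induction on the number of expectations in it, since the nets are bounded.

Call a vector \emph{elementary} if it has the form $\kappa\ot\eta$, where $\kappa\in K_w$ is fixed and $\eta=u_l^{\alpha_l}\ot\dots\ot u_1^{\alpha_1}\ot u_0$ for some expressions $u_i$, with $u_0\in\gB$. For an $\gA_j$-valued expression $y$ and $\alpha\in\Lambda_j$, the vector
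\[
\Theta_\alpha(y,\kappa\ot\eta)=e_\alpha\kappa\ot\Phi_\alpha(y)\eta+v_\alpha(1\ot\kappa)\ot y^\alpha\ot\eta
\]
is a sum of two elementary vectors. If $w$ does not begin with $\alpha$, then $V_\alpha(a\ot1)V_\alpha^*(\kappa\ot\eta)=\Theta_\alpha(a,\kappa\ot\eta)$. If $\eta=u^\alpha\ot\eta'$ and $v_\alpha^*\kappa$ is a finite sum $\sum_iz_i\ot\kappa_i$, there is the additional term
\[
\sum_i\Theta_\alpha\big(az_i(u-\Phi_\alpha(u)),\,\kappa_i\ot\eta'\big).
\]
In general $v_\alpha^*\kappa$ is a norm limit of such sums, and the resulting error is uniform over all families and all $a_k$ within the fixed bound.

By induction, $\lambda(a_1\cdots a_n)\Omega$ is a uniform limit of finite sums of elementary vectors. So $\Phi(a_1\cdots a_n)$ is a uniform limit of $\gB$-valued expressions, and (C) follows.
\end{proof}

For $a\in\gA_j$ we have $\Phi(a)=\sum_{\alpha\in\Lambda_j}\ip{\Omega,e_\alpha\Omega}\Phi_\alpha(a)$. Thus the usual requirement that $\Phi$ always extend $\Phi_\alpha$ amounts to $e_\alpha\Omega=\Omega$.

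\begin{remark}\label{examples}
(a) Let $\Lambda_j=\{j\}$. Let $\cT\ni\emptyset$ be a set of alternating strings that is closed under deletion of the first letter. Put $K_w=Z_{|w|}$ for $w\in\cT$ and $K_w=0$ otherwise, and let $v_j$ be the identity whenever $jw\in\cT$. This gives the $\cT$-free product of \cite{JL}. All alternating strings give the free product, the strings of length at most one the Boolean product, and the strictly decreasing strings the monotone product of \cite{Po}.

(b) Let $\Lambda_j=\{j,j'\}$. The same recipe, applied to the strings with alternating indices in which exactly the rightmost letter is unprimed, gives the conditionally free product of \cite{BLS}, \cite{Po}.

(c) Let $\Lambda=I=\{1,2\}$, and let the non-zero modules be $K_\emptyset$, $K_2$, $K_{21}$, free of rank one, and $K_1$, free of rank two. At the root put $v_1(1\ot\Omega)=(1,0)$ and $v_2(1\ot\Omega)=1$. On $Z\ot K_1$ let $v_2$ be the row $(\cos\theta,\sin\theta)$. This is monotonic independence for $\theta=0$ and Boolean independence for $\theta=\pi/2$. The patterns $v_1^*e_2v_1$ and $(v_1^*e_2v_1)^2$ have coefficients $\cos^2\theta$ and $\cos^4\theta$. In (a) these two coefficients are always equal. So for $0<\theta<\pi/2$ this independence is not even an average of $\cT$-free products.
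\end{remark}

\section{The functions $t_M$}

In this section $\gB$ is any unital C$^*$-algebra and $\Phi$ is any independence over it.

A \emph{channel} $\gamma$ is a bimodule $G_\gamma$ together with a label. Given a set of channels, let $H_\alpha$ be the direct sum of those with label $\alpha$. Consider the family
\[
\gA_j=\bigoplus_{\alpha\in\Lambda_j}\cL(\gB\oplus H_\alpha),\qquad\Phi_\alpha(a)=\ip{1,a_\alpha1}.
\]
In the summand $\cL(\gB\oplus H_\alpha)$, let $e_\alpha$ and $f_\gamma$ be the projections onto $\gB$ and onto $G_\gamma$. For $h\in G_\gamma$ define the \emph{creator} $c(h):b\oplus k\mapsto hb$; its adjoint is an \emph{annihilator}. Then $c(bhb')=bc(h)b'$, and $e_\alpha$, $f_\gamma$ commute with $\gB$.

A \emph{monomial} is a product in $\gU$ of letters $b\in\gB$, $e_\alpha$, $f_\gamma$, $c(h)$, $c(h)^*$. Its \emph{value} is its image under $\Phi$. The marginal moments of the letters are computed from the \emph{covariances} $b\mapsto\ip{h,bk}$ of the vectors that lie in a common channel. So (C) gives the following replacement rule.
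\begin{enumerate}
\item[(R)] The value of a monomial depends on the bimodules $G_\gamma$ and on their vectors only through the covariances. It is continuous under bounded, pointwise norm convergence of the covariances.
\end{enumerate}
In particular, a channel that contains none of the vectors may be replaced by $0$.

\begin{lemma}\label{pairing}\mbox{}
\begin{enumerate}
\item[(i)] $\Phi$ is determined by the values of the monomials without letters $f_\gamma$.
\item[(ii)] If $h\in G_\gamma$ and the monomial $R$ has no vector from $\gamma$, then $\Phi(Pc(h)^*R)=0$ for every monomial $P$.
\item[(iii)] If $f_\gamma$ does not occur in $P$, then $\Phi(P)=\sum_\pi\Phi(P_\pi)$. Here $\pi$ runs over the bijections between the annihilators and the creators of $P$ from $\gamma$, and $P_\pi$ is obtained by moving each pair of $\pi$ to its own copy of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
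(i) The GNS representations map any family into one of the above form and preserve moments. Every element of $\cL(\gB\oplus H_\alpha)$ is a $*$-strong limit of a bounded net of finite rank operators, and moments converge along such nets. The finite rank operators are spanned by $be_\alpha$, $c(h)$, $c(h)^*$ and $c(h)c(k)^*$.

(ii) We have $c(h)^*=c(h)^*f_\gamma$, and $\Phi(R^*f_\gamma R)=0$ by (R). The Cauchy--Schwarz inequality gives the claim.

(iii) This is the usual central limit count. Suppose that $n$ letters come from $\gamma$. By (R) we may replace $G_\gamma$ by $G_\gamma^N$ and each $h$ by $N^{-1/2}(h,\dots,h)$. Expand the result. Each term depends only on the partition of the $n$ letters according to the copy they use. Multiplying all vectors in one copy by a phase preserves the covariances, so the term vanishes unless each block has as many creators as annihilators. A partition with $k$ blocks has weight $N^{-n/2}N(N-1)\cdots(N-k+1)$. As $N\to\infty$ only the pairings remain, each with weight $1$.
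\end{proof}

Fix a pure state $\omega_0$ of $\gB$ and put $\varphi=\omega_0\circ\Phi$. In the GNS representation of $\varphi$, the action of $\gB$ extends normally to $\gB^{**}$. This defines $\varphi$ on monomials with letters from $\gB^{**}$. The extension is separately weak$^*$ continuous in these letters, and jointly strongly continuous on bounded sets. Consequently, a multilinear identity that holds for all letters from $\gB$ also holds for letters from $\gB^{**}$.

A channel of a monomial is \emph{flat} if it equals $L\ot\gB$, where $L$ is a Hilbert space representation of $\gB$ and $b(\xi\ot b')=b\xi\ot b'$, and if all its vectors have the form $\xi\ot1$. It is \emph{irreducible} if, moreover, $L$ is irreducible. We write $c(\xi)$ for $c(\xi\ot1)$.

\begin{lemma}\label{bracket}
Let $h,k$ be the only vectors from $\gamma$ in a monomial $Pc(h)^*Qc(k)R$, and write $[h,k]=c(h)^*Qc(k)$.
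\begin{enumerate}
\item[(i)] If $G_\gamma=G'\oplus G''$, $h=h'\oplus h''$ and $k=k'\oplus k''$, then
\[\varphi(P[h,k]R)=\varphi(P[h',k']R)+\varphi(P[h'',k'']R).\]
\item[(ii)] If $\gamma$ is flat and $b\in\gB$, then $\varphi(Pb[h,k]R)=\varphi(P[h,k]bR)$.
\item[(iii)] If $z$ is a central projection of $\gB^{**}$, then $\varphi(Pz[h,k]R)=\varphi(P[h,k]zR)$.
\item[(iv)] Let $\omega$ be a pure state with support $p$. Then
\[\varphi(Pp[h,k]pR)=\varphi(Pp[\hat h,\hat k]pR),\]
where on the right $\gamma$ is the flat channel $\hat G=(G_\gamma\ot_\gB L_\omega)\ot\gB$, with $\hat h=(h\ot\xi_\omega)\ot1$ and $\hat k=(k\ot\xi_\omega)\ot1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whenever (R) is used, we take the letters of $P,Q,R$ in $\gB$ and extend afterwards.

(i) Changing the sign of $k''$ preserves the covariances of the pair $h',k''$. So the term with $[h',k'']$ vanishes, and likewise the term with $[h'',k']$.

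(ii) For a unitary $u\in\gB$, the pair $hu,ku$ has the same scalar covariances as $h,k$. Hence $\varphi(Pu^*[h,k]uR)=\varphi(P[h,k]R)$. Replace $P$ by $Pu$ and take linear combinations.

(iii) Choose selfadjoint contractions $d_i\in\gB$ converging strongly to $z$. For $b\in\gB$, the commutators $d_ib-bd_i$ tend to $0$ weakly in $\gB$. Passing to convex combinations, as in the construction of quasicentral approximate units, we may assume that they tend to $0$ in norm. The unitaries $u_i=\exp(\sqrt{-1}\,\pi d_i)$ are then asymptotically central, and converge $*$-strongly to $u=1-2z$. The covariances of $hu_i,ku_i$ converge to those of $h,k$, so (R) gives
\[\varphi(Pu[h,k]uR)=\varphi(P[h,k]R).\]
Extend this to letters from $\gB^{**}$ and replace $P$ by $Pu$.

(iv) Take $g_i$ from \ref{facts}(ii) and put $s_i=(1-g_i^2)^{1/2}$. In $G_\gamma\oplus\hat G$ consider the vectors $hg_i\oplus\hat hs_i$ and $kg_i\oplus\hat ks_i$. Their mixed covariance is
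\[
g_i\ip{h,bk}g_i+\omega(\ip{h,bk})(1-g_i^2)\lra\omega(\ip{h,bk})1=\ip{\hat h,b\hat k},
\]
and similarly for the other covariances. The vectors $\hat hg_i\oplus\hat hs_i$ and $\hat kg_i\oplus\hat ks_i$ have exactly the covariances of $\hat h,\hat k$. By (R), the two corresponding values have the same limit. By (i), their difference is
\[
\varphi(Pg_i[h,k]g_iR)-\varphi(Pg_i[\hat h,\hat k]g_iR).
\]
Since $g_i\to p$ strongly, the claim follows.
\end{proof}

A monomial is \emph{nested} if each of its channels contributes exactly one annihilator and one creator, in this order, and these pairs do not cross. Letters $f_\gamma$ are allowed. We call the part $c(h)^*\cdots c(k)$ delimited by a pair its \emph{bracket}. The \emph{shape} of a nested monomial is obtained by deleting the letters from $\gB$ and forgetting the bimodules and vectors, while keeping the labels and the pairing. The shapes without letters $f_\gamma$ are the patterns of Section 3.

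Let $M$ be a shape with $r$ pairs and let $\omega_1,\dots,\omega_r$ be states. Denote by $T_M(\omega_1,\dots,\omega_r)\in\gB$ the value of $M$ when the $i$-th channel is $L_{\omega_i}\ot\gB$ and both of its vectors are $\xi_{\omega_i}\ot1$.

\begin{lemma}\label{flat}\mbox{}
\begin{enumerate}
\item[(i)] $T_M$ takes values in $Z$. If $i\geq1$ and all states except $\omega_i$ are fixed, there is $d\in Z$ with $\omega_0(T_M(\omega_1,\dots,\omega_r))=\omega_i(d)$.
\item[(ii)] There is $t_M\in C(X^{r+1})$ such that $\omega_0(T_M(\omega_1,\dots,\omega_r))=t_M(x_0,\dots,x_r)$ whenever each $\omega_i|_Z$ is the evaluation at $x_i$.
\item[(iii)] On a nested monomial of shape $M$ whose channels are all irreducible, $\varphi$ equals $t_M(x_0,\dots,x_r)$ times a number that does not depend on $\Phi$. Here $x_0,\dots,x_r$ are the central characters of $\omega_0$ and of the channels.
\end{enumerate}
\end{lemma}

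\begin{proof}
By \ref{bracket}(ii), an element of $\gB$ can be moved across any product of flat brackets and letters $e_\alpha$, $f_\gamma$ without changing the value. Moving it across all of $M$ shows that $T_M$ is central.

By \ref{bracket}(i) and (R), $T_M$ is separately affine, and jointly continuous from the weak$^*$ topologies to the norm topology. So \ref{facts}(iii) gives $d\in\gB$. Replacing $\xi_{\omega_i}$ by $u\xi_{\omega_i}$, with $u$ unitary, conjugates the inside of the $i$-th bracket by $u$, which has no effect. Thus $u^*du=d$, and (i) is proved.

The states that restrict to a character of $Z$ form a compact set, of which $X$ is a quotient. By (i), $T_M$ descends to a continuous map $X^r\lra Z$. This is (ii).

For (iii), move each letter from $\gB$ to the right, until it is absorbed by the creator of the enclosing bracket or joins a factor $b$ at the right end. As a function of the two vectors $\varepsilon_i,\xi_i$ of the $i$-th channel, $\varphi$ is then a bounded sesquilinear form $\Psi$ with $\Psi(\varepsilon,b'\xi)=\Psi(b'^*\varepsilon,\xi)$ for $b'\in\gB$. By Schur's lemma, applied to each channel, $\varphi$ equals $\omega_0(b)\prod_i\ip{\varepsilon_i,\xi_i}\,t_M(x_0,\dots,x_r)$.
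\end{proof}

A general bimodule cannot be approximated by flat ones in the sense of (R), because its covariances need not be nuclear maps. The next proof avoids this difficulty by working from the outer brackets inwards.

\begin{prop}\label{reduction}
Let $\Phi,\Phi'$ be independences and let $M$ be a shape. If $t_M=t'_M$, then $\Phi$ and $\Phi'$ agree on all nested monomials of shape $M$. If $t_M=0$, then $\Phi$ vanishes on them.
\end{prop}

\begin{proof}
Put $\Delta=\varphi-\varphi'$ in the first case and $\Delta=\varphi$ in the second. Since $\omega_0$ is arbitrary, it suffices to show that $\Delta$ vanishes. Number the channels so that each bracket comes after those enclosing it, and consider the statement
\begin{enumerate}
\item[$A(l)$:] $\Delta$ vanishes on the nested monomials of shape $M$ whose first $l$ channels are irreducible.
\end{enumerate}
It makes no difference whether the letters are taken from $\gB$ or from $\gB^{**}$. Lemma \ref{flat}(iii) gives $A(r)$, and we need $A(0)$. Assume $A(l)$ for some $l\geq1$, and consider a monomial whose first $l-1$ channels are irreducible.

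Suppose first that channel $l$ is flat. We may take the letters in $\gB$ and, by polarization, assume that the two vectors of this channel are the same unit vector. Then $\Delta$ is a continuous affine function of the corresponding state. It vanishes at pure states by $A(l)$, hence everywhere.

Now let channel $l$ be arbitrary, with bracket $[h,k]$. If no bracket encloses it, put $\omega=\omega_0$. Otherwise the bracket immediately enclosing it has an irreducible channel $L_\omega\ot\gB$, with $\omega$ pure, and a creator $c(\xi)$. Let $p,z,u_i$ be associated with $\omega$ as in \ref{facts}(i).

In the first case $z$ fixes the GNS vector of $\varphi$. In the second case $zc(\xi)=c(\xi)$ in the GNS representation, because $bc(\xi)=c(b\xi)$, the map $c$ is contractive, and $z\xi=\xi$. So $z$ can be inserted at the right end of the monomial, respectively just before $c(\xi)$. Between that place and $[h,k]$ there are only complete brackets and letters commuting with $z$. By \ref{bracket}(iii) and $z=z^2$, we may therefore replace $[h,k]$ by
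\[
z[h,k]z=\sum_i\sum_{i'}u_ip\,[hu_i,ku_{i'}]\,pu_{i'}^*.
\]
In each term, \ref{bracket}(iv) replaces channel $l$ by a flat one. All these steps are the same for $\varphi$ and $\varphi'$, so $\Delta=0$ by the flat case. This proves $A(l-1)$.
\end{proof}

\section{The classification theorem}

\begin{prop}\label{nocross}
Suppose that $\gB$ has no finite-dimensional direct summand. Consider a monomial without letters $f_\gamma$, in which each channel contributes exactly one annihilator and one creator. If it is not nested, then its value is $0$.
\end{prop}

\begin{proof}
By \ref{pairing}(ii) we may assume that each annihilator stands to the left of its creator. Read the monomial from the right, and stop at the first annihilator $c(h)^*$ whose partner is not the most recent creator that is still unmatched. The monomial is then $Pc(h)^*R$, with
\[
R=D_0c(k_1)D_1\cdots c(k_s)D_s .
\]
Here the $D_i$ are nested, possibly empty, and $h$ lies in the channel $\beta$ of some $k_l$ with $l\geq2$. Let $\gamma\neq\beta$ be the channel of $k_1$. By the Cauchy--Schwarz inequality, it suffices to show that $\Phi(R^*f_\beta R)=0$.

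Each channel of a $D_i$ occurs in $R^*f_\beta R$ in the order $c^*\,c\,c^*\,c$. Split it by \ref{pairing}(iii). The pairing that joins the two middle letters contributes $0$, by \ref{pairing}(ii). So we may assume that the $D_i^*$ use fresh copies of these channels. The resulting monomial is nested. Let $M$ be its shape. By Proposition \ref{reduction}, it suffices to show that $t_M=0$.

Fix $\omega_0$ and pure states for all channels except $\gamma$. By \ref{flat}(i), $\omega_0(T_M)=\omega_\gamma(d)$ for some $d\in Z$. Let $z\in\gB^{**}$ be the central support of $\omega_\beta$. We claim that $\omega_\gamma(d)=0$ whenever $\omega_\gamma(z)=0$, that is, whenever $L_{\omega_\gamma}$ and $L_{\omega_\beta}$ are disjoint.

Let $(\varepsilon_i)$ be an orthonormal basis of $L_{\omega_\beta}$. The finite partial sums of $\sum_ic(\varepsilon_i)c(\varepsilon_i)^*$ are projections converging strongly to $f_\beta$. By (C), it is enough to treat the monomials in which $f_\beta$ is replaced by one term of this sum. They have the form $P'c(\varepsilon)^*D_0c(\xi)R'$. Keeping $P'$ and $R'$ fixed, put
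\[
\Psi(\varepsilon,\xi)=\varphi\big(P'c(\varepsilon)^*D_0c(\xi)R'\big),\qquad\varepsilon\in L_{\omega_\beta},\ \xi\in L_{\omega_\gamma}.
\]
At this stage $D_0$ has no letters from $\gB$, and its channels are flat and occur nowhere else. So \ref{bracket}(ii) gives $\Psi(\varepsilon,b\xi)=\Psi(b^*\varepsilon,\xi)$. The bounded form $\Psi$ thus defines an intertwiner between disjoint representations, and it vanishes. This proves the claim.

The claim says that $d=dz$. Since $d$ is central and $z\gB^{**}$ is a factor, $d$ is a scalar multiple of $z$. If $d\neq0$, then $z\in\gB$, and $z\gB$ is a direct summand with bidual $B(L_{\omega_\beta})$. By \ref{facts}(iv) it is finite-dimensional, which is excluded. Hence $d=0$. Every character of $Z$ extends to a pure state, so $t_M=0$.
\end{proof}

\begin{thm}\label{main}
Let $\gB$ be a unital C$^*$-algebra without finite-dimensional direct summands. The construction of Theorem \ref{construct} is a bijection from the isomorphism classes of minimal Hilbert trees onto the independences over $\gB$.
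\end{thm}

\begin{proof}
By Lemma \ref{pairing} and Propositions \ref{nocross} and \ref{reduction}, an independence is determined by its functions $t_M$, where $M$ runs over the patterns. A minimal tree is determined by its coefficients. So it suffices to prove two statements:
\begin{enumerate}
\item[(1)] the functions $t_M$ of the independence built from a tree are the coefficients of that tree;
\item[(2)] the functions $t_M$ of any independence are the coefficients of a minimal tree.
\end{enumerate}

For each $x\in X$ choose a pure state $\omega_x$ extending $x$, with GNS vector $\xi_x$. For each $(\alpha,x)\in\Lambda\times X$ take the channel $L_{\omega_x}\ot\gB$ with label $\alpha$, and let $c_{\alpha,x}$ be the creator of $\xi_x\ot1$ in it. Then $c_{\alpha,x}^*c_{\alpha,x}=e_\alpha$. For each $j$, the projections $e_\alpha$ and $c_{\alpha,x}c_{\alpha,x}^*$, with $\alpha\in\Lambda_j$ and $x\in X$, are mutually orthogonal.

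Let $P$ be a word in the $e_\alpha$, $c_{\alpha,x}$, $c_{\alpha,x}^*$. It admits at most one nested pairing. Reading $c_{\alpha,x}$ for $v_{\alpha,x}$, Lemma \ref{pairing}(iii) and Proposition \ref{nocross} give, for any independence,
\begin{equation}\label{words}
\omega_{x_0}(\Phi(P))=
\begin{cases}
t_M(x_0,\dots,x_r)&\text{if $P=M(x_1,\dots,x_r)$ for a pattern $M$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

(1) Form the product bimodule $\cE$ of the family given by these channels. The center acts on $L_{\omega_x}$ through the character $x$. Hence
\[
\kappa(x_n,\dots,x_0)\mapsto\kappa\ot(\xi_{x_n}\ot1)\ot\dots\ot(\xi_{x_1}\ot1)\ot\xi_{x_0}
\]
embeds the sum of the fibres with last coordinate $x_0$ isometrically into $\cE\ot_\gB L_{\omega_{x_0}}$. We have $\lambda(e_\alpha)=e_\alpha$ and $\lambda(c(h))\zeta=C_\alpha(h\ot\zeta)$. Also, for $h=\xi_x\ot1$,
\[C_\alpha^*(\kappa\ot h\ot\eta)=h\ot(v_\alpha^*\kappa)(x)\ot\eta.\]
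So the embedding intertwines $e_\alpha$, $v_{\alpha,x}$, $v_{\alpha,x}^*$ with $\lambda(e_\alpha)$, $\lambda(c_{\alpha,x})$, $\lambda(c_{\alpha,x})^*$. Comparing (\ref{coef}) with (\ref{words}) gives (1).

(2) Restrict $\omega_{x_0}\circ\Phi$ to the unital $*$-algebra generated by the $c_{\alpha,x}$, and let $\Omega(x_0)$ be the cyclic vector of its GNS representation. Reduce a word $P$ by deleting the letters $e_\alpha$ and repeatedly cancelling adjacent pairs $c_{\alpha,x}^*c_{\alpha,x}$. By (\ref{words}), $P\Omega(x_0)=0$ unless the reduced word has the form
\begin{equation}\label{reduced}
c_{\alpha_n,x_n}\cdots c_{\alpha_1,x_1},
\end{equation}
and different words (\ref{reduced}) give orthogonal vectors. For $w=\alpha_n\cdots\alpha_1$, let $K_w(x_n,\dots,x_0)$ be the closed span of the vectors $P\Omega(x_0)$ with reduced word (\ref{reduced}).

Given such a $P$, keep the subscripts of the cancelled pairs fixed and let $x_n,\dots,x_0$ vary. We obtain a section over $X^{n+1}$, which we call basic. By (\ref{words}), the inner product of two basic sections is a function $t_M$ with some variables fixed, so it is continuous. The basic sections therefore generate a Hilbert $Z_n$-module $K_w$ with fibres $K_w(x_n,\dots,x_0)$.

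Let $e_\alpha$ act pointwise. Let $v_\alpha$ act on $C(X,K_w)$ pointwise, as $c_{\alpha,x}$ over $(x,x_n,\dots,x_0)$. If $\kappa$ is basic, so are $e_\alpha\kappa$ and $v_\alpha(1\ot\kappa)$. Hence these are well-defined contractive module maps into $K_w$ and $K_{\alpha w}$.

The pointwise adjoint of $v_\alpha$ takes a basic section of $K_{\alpha w}$ to a family $(\kappa_x)_{x\in X}$ of basic sections of $K_w$, where $x$ is the subscript of the newly cancelled pair. By (\ref{words}), $\ip{\kappa_x,\kappa_y}(x_n,\dots,x_0)$ is jointly continuous in all its variables. As $X$ is compact, $x\mapsto\kappa_x$ is norm continuous. Thus $v_\alpha$ is adjointable.

Conditions \ref{tree}(a) and (b) hold pointwise, by the relations among the $c_{\alpha,x}$. The basic sections are the basic vectors of this tree, so it is minimal. By (\ref{words}), its coefficients are the $t_M$.
\end{proof}

Call an independence \emph{unital} if $\Phi$ always factors through the usual amalgamated free product, in which the units of the $\gA_j$ are identified with $1\in\gB$.

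\begin{thm}\label{free}
Let $|I|\geq2$ and $\Lambda_j=\{j\}$. The free product with amalgamation is the only unital independence over $\gB$ if and only if $\gB$ has no finite-dimensional direct summand.
\end{thm}

\begin{proof}
Suppose there is no such summand, and realize $\Phi$ on a product bimodule. If $\Phi_j(a)=0$ and $w$ does not begin with $j$, then $\lambda_j(a)\cE_w\subset\cE_{jw}$. Hence
\[
\Phi(a_1\cdots a_n)=0\quad\text{whenever}\quad a_k\in\ker\Phi_{j_k},\ j_1\neq j_2\neq\dots\neq j_n.
\]
When the units are identified, these products and $\gB$ span the whole algebra. So $\Phi$ is the free product.

Conversely, let $z\in Z$ be a projection with $z\gB\cong M_n$, and let $u_{kl}$ be matrix units. Choose two indices $1,2\in I$. Given a family, let $\cE=\bigoplus H_w$ be its free product bimodule. We have $zH_jz\cong M_n\ot N_j$ for some Hilbert spaces $N_j$. The flip of $N_1$ and $N_2$ gives a bimodule unitary between the complemented summands $zH_1z\ot_\gB zH_2z$ and $zH_2z\ot_\gB zH_1z$ of $\cE$, namely
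\[
h\ot h'\mapsto\sum_{i,k,l}u_{kl}h'\ot u_{ik}hu_{li}.
\]
Let $S$ be the symmetry of $\cE$ that exchanges these summands in this way and fixes their complement. Replace $\lambda_2$ by $S\lambda_2(\cdot)S$ and keep the other $\lambda_j$.

All the representations remain unital, and $\ip{\Omega,\cdot\,\Omega}$ still extends each $\Phi_j$. By the displayed formula, $S$ takes elementary vectors to sums of elementary vectors, so the proof of Theorem \ref{construct} gives (C). Finally, take $H_j=M_n$, $h_j=z\in H_j$ and $a_j=c(h_j)+c(h_j)^*$ for $j=1,2$. In the new representation, $a_2a_1\Omega=h_1\ot h_2=a_1a_2\Omega$. So $\Phi(a_1a_2a_1a_2)=z\neq0$, although $\Phi_j(a_j)=0$.
\end{proof}

The first part of this proof applies to any independence built from a tree. Thus the conclusion of Theorem \ref{main} also fails whenever $\gB$ has a finite-dimensional direct summand. We do not classify the independences over such algebras.

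\section{Central limit theorem and $q$-Fock bimodules}

The next result extends to all independences Voiculescu's norm estimate for free sums \cite{V2}, and the form of the limit moments in \cite{Sp2}, \cite{Po}, \cite{JL}. In particular, no independence over an algebra as in Theorem \ref{main} has an unbounded central limit law such as the Gaussian.

Let $NC_2(n)$ be the set of non-crossing pairings of $\{1,\dots,n\}$. For $\pi\in NC_2(n)$ and $\eta:\gB\lra\gB$, let $\eta_\pi$ be the corresponding nested evaluation of $\eta$, as in \cite{Sp2}. For example, $\eta_\pi(b_1,b_2,b_3)=\eta(b_1\eta(b_2)b_3)$ for $\pi=\{\{1,4\},\{2,3\}\}$.

\begin{cor}
Let $\gB$ have no finite-dimensional direct summand, let $I=\mathbb{N}$ and $\Lambda_j=\{j\}$, and let $\Phi$ be any independence, realized on its product bimodule. If $a_j\in\gA_j$ are selfadjoint and $\Phi_j(a_j)=0$, then
\[
\Big\|\sum_{j=1}^N\lambda_j(a_j)\Big\|\leq2\Big\|\sum_{j=1}^N\Phi_j(a_j^2)\Big\|^{1/2}+\max_{j\leq N}\|a_j\|.
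\]
Suppose also that $Z=\C$, that $\sup_j\|a_j\|<\infty$, and that $\Phi_j(a_jba_j)=\eta(b)$ for all $j$. Then $S_N=N^{-1/2}(a_1+\dots+a_N)$ satisfies
\[
\Phi(S_Nb_1S_N\cdots b_{n-1}S_N)=\sum_{\pi\in NC_2(n)}\tau_N(\pi)\,\eta_\pi(b_1,\dots,b_{n-1})+O(N^{-1/2}),
\]
where $\tau_N(\pi)$ is the average of $t_M$ over the patterns obtained by labelling the pairs of $\pi$ with elements of $\{1,\dots,N\}$.
\end{cor}

\begin{proof}
Let $h_j\in H_j$ be the class of $a_j$, and put $\ell_j\zeta=C_j(h_j\ot\zeta)$. Then
\[\lambda_j(a_j)=\ell_j+\ell_j^*+r_j\lambda_j(a_j)r_j.\]
The projections $r_j$ are mutually orthogonal, and $\ell_i^*\ell_j=\delta_{ij}\Phi_j(a_j^2)e_j$, where $e_j$ commutes with $\gB$. This gives the inequality. It also shows that $\lambda(S_N)$ differs from the uniformly bounded operator $N^{-1/2}\sum_{j\leq N}(\ell_j+\ell_j^*)$ by $O(N^{-1/2})$ in norm. If $Z=\C$, then $\ell_j$ is the tensor product of $v_j$ with the creation operator of $h_j$ on the full Fock bimodule. Expanding the product gives the formula.
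\end{proof}

For the monotone tree, $\tau_N(\pi)$ is the proportion of labellings that increase strictly from outer to inner pairs, and the limit is the operator-valued arcsine law of \cite{Po}.

We turn to deformed Fock spaces. A \emph{Fock rule} over $\gB$ assigns to each bimodule $H$ a bimodule $\mathcal{F}(H)$, a unit vector $\Omega\in\mathcal{F}(H)$ commuting with $\gB$, and a linear map $c:H\lra\cL(\mathcal{F}(H))$. We require that $c(bhb')=bc(h)b'$, that $\|c(h)\|\leq C\|h\|$ with $C$ independent of $H$, and that the vacuum moments depend continuously on the covariances, as in (R). The full Fock bimodule is an example.

\begin{thm}
Suppose that $\gB$ contains no non-zero projection $e$ with $e\gB e=\C e$. For any Fock rule, any $H=G_1\oplus G_2$ and any $h_i,k_i\in G_i$,
\[
\ip{\Omega,c(h_1)^*c(h_2)^*c(k_1)c(k_2)\Omega}=0.
\]
Hence, for $0<|q|<1$, no Fock rule has on $H=\C^2\ot\gB$ the vacuum moments of the $q$-Fock space over $\C^2$ tensored with $\gB$.
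\end{thm}

\begin{proof}
Lemma \ref{bracket} and the inductive step of Proposition \ref{reduction} use only (R), the bimodule property of $c$, and its boundedness. Apply that step to channel $2$, inserting $z$ at the right end, and then to channel $1$, inserting $z$ between the two creators. This reduces the claim to two irreducible channels, with letters from $\gB$ inserted. The three inner letters are absorbed by $h_1,k_1,k_2$ through the left action, and the two outer ones leave the expectation. It remains to show that
\[
\varphi\big(c(\varepsilon_1)^*c(\varepsilon_2)^*c(\xi_1)c(\xi_2)\big)=0,
\]
where $\varphi=\omega_0(\ip{\Omega,\cdot\,\Omega})$ and $\varepsilon_2$ is a unit vector in an irreducible representation.

Fix $\varepsilon_2$ and $\xi_2$. By \ref{bracket}(i), (R), \ref{facts}(iii) and polarization, there is $d\in\gB$ such that the left side equals $\ip{\varepsilon_1,d\xi_1}$ for every flat channel $1$. Let $\omega$ be the pure state given by $\varepsilon_2$, and $N$ its left kernel. Since
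\[c(\varepsilon_2)^*c(b\xi_1)=c(b^*\varepsilon_2)^*c(\xi_1),\]
we have $dN^*=0$, and so $Nd^*=0$. From $\ker\omega=N+N^*$ we get $dbd^*=\omega(b)dd^*$ for all $b\in\gB$. Hence $dd^*\gB dd^*=\C dd^*$, so $dd^*$ is a multiple of a projection $e$ with $e\gB e=\C e$. The hypothesis forces $d=0$.

In the $q$-Fock space, the same moment equals $q$ for two orthonormal vectors. This proves the last assertion.
\end{proof}

\end{document}
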